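\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsopn}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbf B}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Symplectically self-polar convex bodies]{Vertices and capacities of symplectically self-polar convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symplectically self-polar convex bodies are higher dimensional analogues of the disks bounded by Radon curves. Berezovik conjectured that a symplectically self-polar polytope in $\R^{2n}$ has at least $5\cdot 2^n-4$ vertices. We show that this is true if and only if $n\leq 2$, and that the minimum number of vertices is $e^{\Theta(\sqrt n)}$. We also prove that $c(K)c(K^\circ)\leq\pi^2$ for every origin-symmetric convex body $K$ and every normalized symplectic capacity $c$, with equality only for linear symplectic images of Euclidean balls. This determines the symplectically self-polar bodies of maximal capacity.
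\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Radon curves, the unit circles of the normed planes in which Birkhoff orthogonality is symmetric, have been studied for over a century (see e.g.\ \cite{MS}). After a suitable scaling, they bound exactly those origin-symmetric convex disks which coincide with their polars rotated by a right angle. The two extreme members of this family are the affinely regular hexagon, which has the fewest vertices and the smallest area, and the ellipse, which has the largest area.

Berezovik and Karasev \cite{BK} studied the same property in symplectic vector spaces. They showed that Mahler's conjecture for symmetric bodies is equivalent to a lower bound on the volumes of the resulting \emph{symplectically self-polar} bodies, and that the Ekeland--Hofer--Zehnder capacity of such a body in $\R^{2n}$ is at least $2+\frac1n$. Berezovik \cite{B} proved that this bound is attained by a polytope $P^{\ltimes n}$ with $5\cdot 2^n-4$ vertices, obtained from the hexagon by an iterated suspension. Supported by numerical experiments in dimensions $4$ and $6$, he proposed $P^{\ltimes n}$ as the counterpart of the hexagon in other extremal problems as well. Here we decide this for the number of vertices, and we identify the counterpart of the ellipse for capacities.

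We write the points of $\R^{2n}$ as $(x,y)$ with $x,y\in\R^n$, and set $J(x,y)=(-y,x)$. The standard symplectic form is $\omega(p,q)=\langle Jp,q\rangle$, and a linear map or a diffeomorphism is \emph{symplectic} if it preserves $\omega$. The origin is $o$, the Euclidean unit ball is $\BB^{2n}$, and $K^\circ$ is the usual polar of $K$. For an $o$-symmetric convex body $K$, the norm with unit ball $K$ is $\|\cdot\|_K$.

\begin{definition}\label{defn:polar}
The \emph{symplectic polar} of an $o$-symmetric convex body $K\subset\R^{2n}$ is
\[
K^\omega=\{q:\omega(p,q)\leq 1\hbox{ for all }p\in K\}=J(K^\circ).
\]
We call $K$ \emph{symplectically self-polar}, or briefly \emph{self-polar}, if $K^\omega=K$. The smallest number of vertices of a self-polar polytope in $\R^{2n}$ is denoted by $v(n)$.
\end{definition}

\begin{definition}\label{defn:capacity}
A \emph{normalized symplectic capacity} is a function $c$ from the subsets of $\R^{2n}$ to $[0,\infty]$ such that
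\begin{enumerate}
\item[(i)] $c(A)\leq c(B)$ if a symplectic diffeomorphism of $\R^{2n}$ maps $A$ into $B$;
\item[(ii)] $c(\lambda A)=\lambda^2c(A)$ for all $\lambda>0$;
\item[(iii)] $c(\BB^{2n})=c(\{x_1^2+y_1^2\leq 1\})=\pi$.
\end{enumerate}
\end{definition}

Examples are the Gromov width, the cylindrical capacity, and the capacities of Ekeland--Hofer and Hofer--Zehnder. The last two agree on convex bodies, and their common value is denoted by $c_{EHZ}$. The two questions we settle come from \cite{B}.

\begin{conjecture}[Berezovik]\label{conj:vertices}
No self-polar polytope in $\R^{2n}$ has fewer vertices than $P^{\ltimes n}$; that is, $v(n)=5\cdot 2^n-4$.
\end{conjecture}

\begin{problem}\label{prob:capacity}
Every self-polar body $K$ satisfies $c_{EHZ}(K)\leq\pi$. Is equality attained by any body other than the linear symplectic images of $\BB^{2n}$?
\end{problem}

\begin{remark}\label{rem:invariance}
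If $S$ is a linear symplectic map, then $(S(K))^\omega=S(K^\omega)$, so both questions are invariant under such maps. Since $J$ is symplectic, we also have $c(K^\omega)=c(K^\circ)$.
\end{remark}

Section~\ref{sec:description} contains a construction of self-polar bodies and the facts we need about symplectic reduction. In Section~\ref{sec:vertices} we prove Conjecture~\ref{conj:vertices} for $n\leq 2$, disprove it for every $n\geq 3$, and find the order of magnitude of $\log v(n)$. In Section~\ref{sec:capacity} we answer Problem~\ref{prob:capacity} in the negative, as a special case of a Blaschke--Santal\'o inequality for capacities. Section~\ref{sec:rem} lists what remains open.

\section{Description of self-polar bodies and symplectic reductions}\label{sec:description}

All our examples come from one construction. Let $H_i\subset\R^{n_i}$, $i=1,\ldots,k$, be $o$-symmetric convex bodies, where $n_1+\dots+n_k=n$. Split $x,y\in\R^n$ into blocks $x_i,y_i\in\R^{n_i}$. Let $N=(N_{ij})$ be a $k\times k$ matrix with nonnegative entries such that
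\begin{equation}\label{eq:N}
N_{ij}+N_{ji}=1\quad\hbox{for all }i,j.
\end{equation}
In particular, $N_{ii}=\frac12$. Let $X$ be the $o$-symmetric convex body defined by
\begin{equation}\label{eq:X}
\sum_{j=1}^k\|x_j\|_{H_j}\leq 1,\qquad
\|y_i\|_{H_i^\circ}+\sum_{j=1}^kN_{ij}\|x_j\|_{H_j}\leq 1\quad(i=1,\ldots,k).
\end{equation}

\begin{proposition}\label{prop:construction}
The body $X$ is self-polar, and it is the convex hull of the sets
\begin{align*}
Y_0&=\{(x,y):x=o,\ y_j\in H_j^\circ\hbox{ for all }j\},\\
Y_i&=\{(x,y):x_i\in H_i,\ x_j=o\hbox{ for }j\neq i,\ y_j\in N_{ij}H_j^\circ\hbox{ for all }j\},
\end{align*}
where $i=1,\ldots,k$.
\end{proposition}

\begin{proof}
By \eqref{eq:N}, each of these sets lies in $X$. Conversely, let $(x,y)\in X$, and put $\lambda_i=\|x_i\|_{H_i}$ and $\lambda_0=1-\sum_{i\geq1}\lambda_i\geq 0$. Then
\[
\|y_j\|_{H_j^\circ}\leq 1-\sum_{i=1}^kN_{ji}\lambda_i=\lambda_0+\sum_{i=1}^k\lambda_iN_{ij}
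\]
for all $j$, which means that $(x,y)\in\sum_{i=0}^k\lambda_iY_i$. Hence $X=\conv\bigcup_{i=0}^kY_i$.

Now fix $q=(x,y)\in\R^{2n}$. The maximum of $\omega(\cdot,q)$ on $Y_0$ is $\sum_j\|x_j\|_{H_j}$, and its maximum on $Y_i$ is $\|y_i\|_{H_i^\circ}+\sum_jN_{ij}\|x_j\|_{H_j}$. Thus $X^\omega$ is also defined by \eqref{eq:X}.
\end{proof}

If every $H_i$ is the segment $[-1,1]$ and $N_{ij}=1$ for all $i<j$, then $X$ is Berezovik's polytope $P^{\ltimes n}$, up to a linear symplectic map. The case $k=1$ is a polyhedral counterpart of the $\ell_2$-sum of a body and its polar, used in \cite{BK}.

For a linear subspace $L$, let $L^\omega$ be its orthogonal complement with respect to $\omega$. Recall that $L$ is \emph{isotropic} if $L\subseteq L^\omega$. We denote by $\mathcal L$ the family of $(n-1)$-dimensional isotropic subspaces of $\R^{2n}$. The linear symplectic maps act transitively on $\mathcal L$. For $L\in\mathcal L$, the form $\omega$ induces an area form on the plane $L^\omega/L$. The \emph{reduction} of a convex body $K$ along $L$ is
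\[
K_L=(K\cap L^\omega)/L.
\]
Reduction commutes with polarity, as was observed in \cite{BK}. We include the short proof.

\begin{lemma}\label{lem:commute}
If $K$ is an $o$-symmetric convex body and $L\in\mathcal L$, then $(K^\omega)_L=(K_L)^\omega$.
\end{lemma}

\begin{proof}
The inclusion $(K^\omega)_L\subseteq(K_L)^\omega$ is clear. Let $q\in L^\omega$ satisfy $\omega(\cdot,q)\leq1$ on $K\cap L^\omega$. By the Hahn--Banach theorem, some $q'\in K^\omega$ satisfies $\omega(\cdot,q')=\omega(\cdot,q)$ on $L^\omega$. Then $q'-q\in(L^\omega)^\omega=L$, and so the class of $q$ belongs to $(K^\omega)_L$.
\end{proof}

\section{Extremal values of the number of vertices}\label{sec:vertices}

The following theorem decides Conjecture~\ref{conj:vertices} in every dimension.

\begin{theorem}\label{thm:vertices}
The numbers $v(n)$ have the following properties.
\begin{enumerate}
\item[(1)] $v(1)=6$ and $v(2)=16$. Thus Conjecture~\ref{conj:vertices} holds for $n\leq2$.
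\item[(2)] If $n\geq3$, then $v(n)\leq5\cdot2^n-8$. Thus Conjecture~\ref{conj:vertices} fails for $n\geq3$.
\item[(3)] There is an absolute constant $\gamma>0$ such that $2^{\gamma\sqrt n}\leq v(n)\leq2^{10\sqrt n}$ for all $n\geq1$.
\end{enumerate}
\end{theorem}

For a polytope, let $f_i$ be the number of $i$-dimensional faces, and let $f_{03}$ be the number of incident pairs of a vertex and a $3$-face. The lower bounds rest on three lemmas. The first is due to Figiel, Lindenstrauss and Milman \cite{FLM}.

\begin{lemma}\label{lem:FLM}
There is an absolute constant $\gamma_0>0$ such that every $o$-symmetric $d$-polytope satisfies $\log f_0\cdot\log f_{d-1}\geq\gamma_0d$.
\end{lemma}

The second is the case $d=4$ of the bound $g_2\geq\binom d2-d$ for the toric $g$-vector of a symmetric $d$-polytope. This bound was proved by A'Campo-Neuen \cite{AN}, and an elementary proof was given by Sanyal, Werner and Ziegler \cite{SWZ}.

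\begin{lemma}\label{lem:g2}
Every $o$-symmetric $4$-polytope satisfies $f_{03}-3f_0-3f_3+10\geq2$.
\end{lemma}

If $P$ is a self-polar polytope with vertices $\pm v_1,\ldots,\pm v_m$, then
\begin{equation}\label{eq:facets}
P=\{q:|\omega(v_i,q)|\leq1\hbox{ for all }i\},
\end{equation}
and $v\mapsto\{q\in P:\omega(v,q)=1\}$ is a bijection from the vertices to the facets of $P$. We call a pair $\{i,j\}$ of distinct indices \emph{tight} if $|\omega(v_i,v_j)|=1$, and \emph{loose} if $|\omega(v_i,v_j)|<1$.

\begin{lemma}\label{lem:fourteen}
There is no self-polar polytope in $\R^4$ with $14$ vertices and at most two loose pairs.
\end{lemma}

\begin{proof}
Suppose that $P$ is such a polytope. If a set of four or six indices contains no loose pair, then the Pfaffian of the corresponding matrix $(\omega(v_i,v_j))$ is a sum of $3$ or $15$ terms $\pm1$. It is therefore nonzero, and the corresponding vectors are linearly independent. For six vectors in $\R^4$ this is impossible. Hence there are two disjoint loose pairs, say $\{1,2\}$ and $\{3,4\}$, and $v_5,v_6,v_7$ are linearly independent.

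Changing signs, and interchanging $v_5$ and $v_6$ if necessary, we may assume that
\[
\omega(v_5,v_6)=\omega(v_6,v_7)=\omega(v_7,v_5)=1.
\]
The nonzero vector $g=v_5+v_6+v_7$ is $\omega$-orthogonal to $v_5,v_6,v_7$. Choose $h\in\lin\{v_5,v_6\}^\omega$ with $\omega(g,h)=1$. In the coordinates $v=av_5+bv_6+sg+th$ we have
\begin{equation}\label{eq:coordinates}
\omega(v,v')=(ab'-ba')+(st'-ts').
\end{equation}
Define the \emph{type} of $v$ as
\[
\bigl(\omega(v_5,v),\omega(v_6,v),\omega(v_7,v)\bigr)=(b,-a,t+a-b).
\]
The sum of its entries is $t=t(v)=\omega(g,v)$. For $i\leq4$ the type of $v_i$ lies in $\{-1,1\}^3$, and we choose the sign of $v_i$ so that $t(v_i)>0$. This leaves three \emph{light} types, with $t=1$ and $(a,b)\in\{(1,1),(-1,-1),(-1,1)\}$, and one \emph{heavy} type, with $t=3$ and $(a,b)=(-1,1)$. From \eqref{eq:coordinates} we read off the following.
\begin{enumerate}
\item[(a)] Vectors of the same type differ by a multiple of $g$, and for all $v,w$ we have $\omega(v+\lambda g,w)=\omega(v,w)+\lambda t(w)$.
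\item[(b)] If $v,v',v''$ have the three different light types, then
\[
\omega(v,v')+\omega(v',v'')+\omega(v'',v)=\pm4.
\]
Thus at most two light types occur among $v_1,\ldots,v_4$.
\item[(c)] If $v,v'$ are light and $w$ is heavy, then $\omega(v,w)-\omega(v',w)-3\omega(v,v')$ is an integer. It is zero if $v$ and $v'$ have the same type.
\end{enumerate}

First we show that the two members of a loose pair have different types. Suppose that $v_2=v_1+\lambda g$, where $\lambda\neq0$. By (a), we have $|\lambda|t(v_1)<1$, and $|\lambda|t(v_j)=2$ for $j=3,4$. Hence $t(v_j)>2t(v_1)$, and both $v_3$ and $v_4$ are heavy. But then they have the same type, and the same argument gives $t(v_1)>2t(v_3)$, a contradiction. In particular, we may assume that $v_2$ and $v_4$ are light.

Next we show that $v_1$ and $v_3$ are light as well. By symmetry it is enough to exclude that $v_1$ is heavy. In that case (c), applied to $v_2,v_4$ and $v_1$, shows that $\omega(v_2,v_1)$ is an integer. If $v_3$ were heavy, then (a) would give $v_3=v_1\pm\frac13g$, and $\omega(v_2,v_3)$ would not be an integer. So $v_3$ is light. By (b), $v_2$ has the same type as $v_j$ for some $j\in\{3,4\}$. Now (c) yields $|\omega(v_2,v_1)-\omega(v_j,v_1)|=3$, which is impossible.

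Consequently, exactly two light types occur, and each loose pair contains both. After relabelling, (a) gives $v_3=v_1+g$ and $v_4=v_2+\mu g$ with $\mu=\pm1$. As $\omega(v_3,v_2)=\omega(v_1,v_2)+1$ equals $\pm1$, we have $\omega(v_1,v_2)=0$. Then $\omega(v_3,v_4)=1-\mu$, and hence $\mu=1$. Put
\[
w=\frac{v_1+v_4}2=\frac{v_2+v_3}2.
\]
Then $|\omega(v_i,w)|=\frac12$ for $i\leq4$. Up to a permutation of the entries, the type of $w$ is $(1,0,0)$ and the missing light type is $(-1,1,1)$. Let $u$ be any vector of the missing type. By \eqref{eq:facets}, we have $g\in P$, and $w+\varepsilon u\in P$ for small $\varepsilon>0$. But $\omega(g,w+\varepsilon u)=1+\varepsilon$, contradicting $P=P^\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
We begin with the upper bounds in (1) and (2). Take a tournament on $\{1,\ldots,n\}$, and let $d_i$ be the outdegree of $i$. Apply Proposition~\ref{prop:construction} with $k=n$ and $H_i=[-1,1]$, where for $i\neq j$ we let $N_{ij}=1$ if $i\to j$, and $N_{ij}=0$ otherwise. Then $Y_0$ is a box of dimension $n$, and $Y_i$ is a box of dimension $d_i+2$. Therefore
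\begin{equation}\label{eq:tournament}
v(n)\leq2^n+4\sum_{i=1}^n2^{d_i}.
\end{equation}
The transitive tournament has outdegrees $0,1,\ldots,n-1$, and gives $v(n)\leq5\cdot2^n-4$. If $n\geq3$, reverse the arc between the vertices of outdegrees $2$ and $0$. The outdegrees $0,1,2$ become $1,1,1$, and the right-hand side of \eqref{eq:tournament} decreases by $4$. This proves (2).

To complete (1), let $P$ be a self-polar polytope with $2m$ vertices. If $n=1$, the side $\{q\in P:\omega(v_1,q)=1\}$ has two endpoints which are not antipodal and differ from $\pm v_1$. Thus $m\geq3$. Let $n=2$, so that $m\geq4$, and let $\tau$ be the number of tight pairs. We have $f_0=f_3=2m$ and $f_{03}=4\tau$. Hence, by Lemma~\ref{lem:g2},
\[
3m-2\leq\tau\leq\binom m2.
\]
This is false for $m=4,5,6$. For $m=7$ it leaves at most two loose pairs, which is excluded by Lemma~\ref{lem:fourteen}. Thus $m\geq8$.

A self-polar polytope has as many facets as vertices, so the lower bound in (3) follows from Lemma~\ref{lem:FLM}. For the upper bound we use the Hanner polytopes which show that Lemma~\ref{lem:FLM} is sharp (cf.\ \cite{FLM}). Let $Q_0=[-1,1]$ and
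\[
Q_{j+1}=(Q_j\times Q_j)\oplus(Q_j\times Q_j),
\]
where $\oplus$ denotes the convex hull of two bodies placed in complementary coordinate subspaces. Then $\dim Q_j=4^j$. The numbers $V_j$ and $F_j$ of vertices and facets of $Q_j$ satisfy $V_{j+1}=2V_j^2$ and $F_{j+1}=4F_j^2$, whence
\[
V_j=2^{2\cdot2^j-1},\qquad F_j=2^{3\cdot2^j-2}.
\]
Choose $j$ with $n\leq4^j<4n$, and let $H$ be the section of $Q_j$ by an $n$-dimensional coordinate subspace. As $Q_j$ is symmetric about the coordinate hyperplanes, $H$ is also a projection of $Q_j$. So $H$ has at most $V_j$ vertices and at most $F_j$ facets. By Proposition~\ref{prop:construction} with $k=1$, the polytope
\[
\conv\left(\bigl(\{o\}\times H^\circ\bigr)\cup\bigl(H\times\tfrac12H^\circ\bigr)\right)
\]
is self-polar. It has at most $F_j+V_jF_j<2^{5\cdot2^j}<2^{10\sqrt n}$ vertices.
\end{proof}

\section{Extremal values of the symplectic capacities}\label{sec:capacity}

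We now turn to the product $c(K)c(K^\circ)$, which equals $c(K)^2$ if $K$ is self-polar. For $n=1$ it is the volume product. For $o$-symmetric ellipsoids it is at most $\pi^2$ by Williamson's normal form (cf.\ \cite{dG}). For general bodies this bound would follow from the Blaschke--Santal\'o inequality and Viterbo's volume--capacity conjecture \cite{V}, but the latter was disproved by Haim-Kislev and Ostrover \cite{HO}, with a nonsymmetric example. We show that the bound holds nevertheless.

\begin{theorem}\label{thm:capacity}
Let $c$ be a normalized symplectic capacity, and let $K\subset\R^{2n}$ be a convex body.
\begin{enumerate}
\item[(1)] If $K$ is $o$-symmetric, then $c(K)c(K^\circ)\leq\pi^2$. Equality holds if and only if $K=S(\lambda\BB^{2n})$ for some $\lambda>0$ and some linear symplectic map $S$.
\item[(2)] If $K$ is self-polar, then $c(K)\leq\pi$. Equality holds if and only if $K$ is a linear symplectic image of $\BB^{2n}$.
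\item[(3)] Without any symmetry assumption, $\inf_{p\in\inter K}c(K)\,c((K-p)^\circ)\leq\pi^2$.
\end{enumerate}
\end{theorem}

We use two classical results (see \cite{Sch}). By Brunn's theorem, the square root of the area of parallel planar sections of a convex body is concave on its support. By the planar Blaschke--Santal\'o inequality, every convex disk $D$ has an interior point $z$, its Santal\'o point, with $\area(D)\area((D-z)^\circ)\leq\pi^2$, and equality holds only for ellipses. If $D$ is $o$-symmetric, then $z=o$.

The proof requires three further lemmas. For $c_{EHZ}$ and symmetric bodies, the first one follows from a result of Karasev \cite{K}, by which reduction does not decrease this capacity. For arbitrary capacities we use a standard device of symplectic embedding theory, namely area preserving maps depending on parameters (cf.\ \cite{Schlenk}).

\begin{lemma}\label{lem:slices}
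For any convex body $K\subset\R^{2n}$ and $L\in\mathcal L$, we have
\[
c(K)\leq\max_{p\in\R^{2n}}\area((K-p)_L).
\]
If $K$ is $o$-symmetric, then $c(K)\leq\area(K_L)$.
\end{lemma}

\begin{proof}
Write the points of $\R^{2n}$ as $(z,x',y')$, where $z=(x_1,y_1)$ and $x',y'\in\R^{n-1}$. We may assume that $L=\{z=o,\ y'=o\}$, and then $L^\omega=\{y'=o\}$. Let $\bar K$ be the projection of $K$ to the $(z,y')$-space. The sets $(K-p)_L$ are translates of the planar sections of $\bar K$ on which $y'$ is constant. So the second statement follows from the first by Brunn's theorem.

Let $a$ be larger than the maximum in the lemma. Choose a convex body $M$ with smooth boundary such that $\bar K\subset\inter M$, and all its sections $M_{y'}$ have area less than $a$. Let $U$ be the projection of $\inter M$ to the $y'$-space. Let $\chi$ be a smooth function with compact support in $U$ which equals $1$ on the projection of $\bar K$. Using a partition of unity, choose a smooth map $m:U\to\R^2$ with $(m(y'),y')\in\inter M$.

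If a time-dependent Hamiltonian is independent of $x'$, then its flow keeps $y'$ fixed, moves $z$ by the planar Hamiltonian flow with parameter $y'$, and determines $x'$ by integration. The flow is complete if the planar vector fields grow at most linearly. We apply two flows of this kind. The first has Hamiltonian $\pm\chi(y')\det(m(y'),z)$, with the sign chosen so that its time-one map translates $z$ by $-m(y')$ wherever $\chi=1$.

To define the second, use the coordinates $s=\frac12|z|^2$ and $\theta=\arg z$, in which the area form is $ds\wedge d\theta$. For $y'\in U$ we have $M_{y'}-m(y')=\{s\leq f(\theta,y')\}$, where $f$ is smooth and positive. Let $\bar f(y')$ be the mean of $f$ in $\theta$, and for $t\in[0,1]$ put
\[
f_t=(1-t)f+t\bar f,\qquad
k_t(\theta,y')=\frac1{f_t(\theta,y')}\int_0^\theta\bigl(f(\varphi,y')-\bar f(y')\bigr)\,d\varphi.
\]
Then $k_t$ is $2\pi$-periodic in $\theta$, and $\partial_tf_t+\partial_\theta(f_tk_t)=0$. Let $\delta>0$ be a lower bound for $f$ over the support of $\chi$. Let $\psi$ be a smooth function which vanishes near $0$ and equals $1$ on $[\delta/2,\infty)$. With the appropriate sign, the Hamiltonian $\pm\chi(y')\psi(s)\,s\,k_t(\theta,y')$ gives
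\[
\dot\theta=k_t,\qquad\dot s=-s\,\partial_\theta k_t
\]
wherever $\chi=1$ and $s>\delta/2$. There $s/f_t(\theta,y')$ is constant along the trajectories. Hence the time-one map takes the curve $s=f$ onto the circle $s=\bar f$, and the domain bounded by the curve onto a circular disk centered at $o$, of area $\area(M_{y'})<a$.

The composition of the two maps takes $K$ into the cylinder $\{\pi|z|^2\leq a\}$. Thus $c(K)\leq a$.
\end{proof}

For an $o$-symmetric convex body $K$, we call $(p,q)$ a \emph{conjugate pair} if $p\in K$, $q\in K^\omega$ and $\omega(p,q)=1$. For any two vectors $p,q$ and any $t\in\R$, we set
\[
p_t=p\cos t+q\sin t,\qquad q_t=-p\sin t+q\cos t.
\]

\begin{lemma}\label{lem:rotation}
Let $K$ be an $o$-symmetric convex body such that $K_L$ is an ellipse of area $\pi$ for every $L\in\mathcal L$. If $(p,q)$ is a conjugate pair, then so is $(p_t,q_t)$ for every $t$. Moreover, $K$ is self-polar.
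\end{lemma}

\begin{proof}
The subspace $W=\lin\{p,q\}^\omega$ is symplectic, of dimension $2n-2$. Let $L\in\mathcal L$ be contained in $W$. Then $L^\omega=\lin\{p,q\}\oplus L$, and we identify $L^\omega/L$ with $\lin\{p,q\}$. The $o$-symmetric ellipse $K_L$ contains $p$, lies in the half-plane $\{\alpha p+\beta q:\alpha\leq1\}$, and has area $\pi$. Together with Lemma~\ref{lem:commute}, this gives
\[
K_L=\{\alpha p+\beta q:\alpha^2+\beta^2\leq1\}=(K^\omega)_L.
\]
Hence the compact convex set $F=\{w\in W:p_t+w\in K\}$ meets every such $L$.

Suppose that $o\notin F$. Then there is $v\in W$ such that $\omega(\cdot,v)>0$ on $F$. The vector $v$ lies in an $(n-1)$-dimensional isotropic subspace $L$ of $W$. As $\omega(\cdot,v)$ vanishes on $L$, this subspace misses $F$, a contradiction. Thus $p_t\in K$ for all $t$, and in the same way $p_t\in K^\omega$ for all $t$. Since $q_t=p_{t+\pi/2}$ and $\omega(p_t,q_t)=1$, the first statement follows.

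In particular, $p\in K^\omega$ and $q\in K$. Every boundary point of $K$ is the first member of a conjugate pair, and every boundary point of $K^\omega$ is the second member of one. Therefore $K=K^\omega$.
\end{proof}

Karasev and Sharipova \cite{KS} proved that in dimension at least $4$, a smooth strongly convex body with planar characteristics is an affine symplectic image of a ball. The next lemma has a stronger geometric hypothesis, but it needs no regularity.

\begin{lemma}\label{lem:ellipsoid}
Let $K$ be an $o$-symmetric convex body whose set of conjugate pairs is invariant under the maps $(p,q)\mapsto(p_t,q_t)$. Then $K$ is an ellipsoid.
\end{lemma}

\begin{proof}
Let $G=\frac12\|\cdot\|_K^2$. A vector $\xi$ belongs to the subdifferential $\partial G(p)$ if and only if $\|\xi\|_{K^\circ}=\|p\|_K$ and $\langle p,\xi\rangle=\|p\|_K^2$. Since $\omega(p,q)=\langle p,-Jq\rangle$, the set
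\[
\Gamma=\{(p,q):-Jq\in\partial G(p)\}
\]
consists of the nonnegative multiples of the conjugate pairs. So it is also invariant under $(p,q)\mapsto(p_t,q_t)$.

For $u\in\R^{2n}$, let $E(u)=\min_p\left(G(p)+\frac12|u-p|^2\right)$. By Moreau's theorem \cite{M}, the minimum is attained at a unique point $p$, characterized by $u-p\in\partial G(p)$, and $E$ is continuously differentiable with $\nabla E(u)=u-p$. In other words, $u=p-Jq$ for a unique $(p,q)\in\Gamma$, and the function $\Phi(u)=\frac12|u|^2-2E(u)$ satisfies
\[
\nabla\Phi(p-Jq)=p+Jq\quad\hbox{for all }(p,q)\in\Gamma.
\]
Let $R_t=(\cos t)I+(\sin t)J$. We have
\[
p_t-Jq_t=R_t(p-Jq),\qquad p_t+Jq_t=R_{-t}(p+Jq),
\]
and hence $\nabla\Phi(R_tu)=R_{-t}\nabla\Phi(u)$. For $\Psi=\Phi\circ R_{-\pi/4}$ this yields
\[
\nabla\Psi=R_{\pi/2}\nabla\Phi=J\nabla\Phi.
\]
These are the Cauchy--Riemann equations for $\Phi+i\Psi$ as a function of $x+iy\in\mathbb C^n$. So this function is entire. It is positively homogeneous of degree $2$, and therefore it is a quadratic form.

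It follows that $E$ is a quadratic form, and the map $u\mapsto p=u-\nabla E(u)$ is linear. This map is onto, since $G$ has a subgradient at every point, and so it is invertible. Thus $G(p)=E(u)-\frac12|u-p|^2$ is a quadratic form in $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
Let $K$ be $o$-symmetric. By Remark~\ref{rem:invariance}, Lemmas~\ref{lem:commute} and~\ref{lem:slices}, and the Blaschke--Santal\'o inequality, for every $L\in\mathcal L$ we have
\[
c(K)c(K^\circ)=c(K)c(K^\omega)\leq\area(K_L)\area((K_L)^\omega)\leq\pi^2.
\]
Assume that $c(K)c(K^\circ)=\pi^2$. Then every $K_L$ is an ellipse of area $c(K)$, and after scaling $K$ we may assume that $c(K)=\pi$. By Lemmas~\ref{lem:rotation} and~\ref{lem:ellipsoid}, $K$ is a self-polar ellipsoid. By Williamson's theorem (see \cite{McS}), a linear symplectic map takes it to an ellipsoid of the form
\[
\Bigl\{\sum_{i=1}^n\frac{x_i^2+y_i^2}{r_i^2}\leq1\Bigr\}.
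\]
Symplectic polarity replaces each $r_i$ by $1/r_i$, and so $r_i=1$ for all $i$. Conversely, if $K=S(\lambda\BB^{2n})$, then $K^\omega=S(\lambda^{-1}\BB^{2n})$, and the product is $\pi^2$. This proves (1), and (2) is a special case of it.

We turn to (3). For every $\varepsilon>0$, the body $K$ contains a strictly convex body $K'$ such that $K$ lies in a translate of $(1+\varepsilon)K'$. Then $c(K)\leq(1+\varepsilon)^2c(K')$, and $(K-p)^\circ\subseteq(K'-p)^\circ$ for $p\in\inter K'$. So we may assume that $K$ is strictly convex.

We use the coordinates and the subspace $L$ from the proof of Lemma~\ref{lem:slices}. Translate $K$ so that $D=K_L$ has the largest area among the sets $(K-p)_L$, and its Santal\'o point is $o$. Then $c(K)\leq\area(D)$. It suffices to find $p\in\inter K$ with $c((K-p)^\circ)\leq\area(D^\circ)$.

The section $K_0=K\cap\{y'=o\}$ is a strictly convex body in the $(z,x')$-space, and its projection to the $z$-plane is $D$. Its support function $h_0$ is continuously differentiable away from $o$. Put
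\[
e(\theta)=(\cos\theta,\sin\theta),\qquad h(\theta)=h_0(e(\theta),o)>0,\qquad(z(\theta),b(\theta))=\nabla h_0(e(\theta),o)\in K_0.
\]
Then $h$ is the support function of $D$, and $z=he+h'e'$. Integrating by parts, we obtain
\[
\int_0^{2\pi}\frac z{h^2}\,d\theta=\int_0^{2\pi}\frac{e+e''}h\,d\theta=o.
\]
Let $\bar b$ be the mean of $b(\theta)$ with respect to the weight $h^{-2}$, and let $p=(o,\bar b,o)$. Then $p$ is a weighted mean of the points $(z(\theta),b(\theta),o)\in K$, which are not all equal. By strict convexity, $p\in\inter K$.

The orthogonal projection of $(K-p)^\circ$ to the $(z,x')$-space is the polar of $K_0-(o,\bar b)$ in this space. Its section at $x'=\xi$ is
\[
D_\xi=\{z:h_0(z,\xi)-\langle\bar b,\xi\rangle\leq1\},
\]
and $D_o=D^\circ$. By the implicit function theorem, the radial function $r(\theta,\xi)$ of $D_\xi$ is continuously differentiable near $\xi=o$, where $r=1/h$ and $\nabla_\xi r=-(b-\bar b)/h$. Hence
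\[
\nabla_\xi\area(D_\xi)\big|_{\xi=o}=-\int_0^{2\pi}\frac{b-\bar b}{h^2}\,d\theta=o.
\]
By Brunn's theorem, $D_o$ is a section of largest area. Applying Lemma~\ref{lem:slices} to $(K-p)^\circ$ and the isotropic subspace $\{z=o,\ x'=o\}$, we get $c((K-p)^\circ)\leq\area(D^\circ)$.
\end{proof}

\section{Additional remarks and open questions}\label{sec:rem}

Berezovik \cite{B} made two further conjectures: that $P^{\ltimes n}$ has the smallest volume among self-polar bodies, and that the self-polar bodies of smallest volume are exactly the self-polar polytopes with the fewest vertices. We settle neither of them, but by Theorem~\ref{thm:vertices} at least one of the two is false for each $n\geq3$.

\begin{remark}
If all $H_i$ are equal to $[-1,1]$, then the body defined by \eqref{eq:X} has volume
\[
4^n\int_{\Delta}\prod_{i=1}^n\Bigl(1-\sum_{j=1}^nN_{ij}t_j\Bigr)\,dt,\qquad
\Delta=\Bigl\{t\in\R^n:t_j\geq0,\ \sum_jt_j\leq1\Bigr\}.
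\]
For $n=3$ this equals $\frac{77}{30}$ for both the transitive and the cyclic tournament. Thus the polytope with $32$ vertices found in the proof of Theorem~\ref{thm:vertices} has the same volume as $P^{\ltimes3}$, which has $36$ vertices.
\end{remark}

We made no attempt to optimize the constants in (3) of Theorem~\ref{thm:vertices}.

\begin{problem}
Is $v(3)=32$? Does $n^{-1/2}\log v(n)$ converge as $n\to\infty$?
\end{problem}

Our treatment of equality in Theorem~\ref{thm:capacity} relies on the fact that for a symmetric body, the largest reductions are central for all $L\in\mathcal L$ simultaneously. This leaves the following question.

\begin{problem}
Does equality in (3) of Theorem~\ref{thm:capacity} imply that $K$ is an affine symplectic image of a Euclidean ball?
\end{problem}

\end{document}
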